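# A short proof of resilience for loose Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Kohayakawa, Lang, Mota and Stagni proved that the minimum $d$-degree threshold for loose Hamilton cycles transfers to subgraphs of the random $k$-graph $\mathrm H_k(n,p)$ when $p\ge\max\{n^{-(k-1)/2+\gamma},\,Kn^{-(k-d)}\log n\}$. We give a short proof that uses no regularity lemma, no sparse embedding theorem and no absorbers in the sparse hypergraph. For $k\ge3$ it relies only on the Chernoff and Azuma inequalities, and it works whenever $p\ge n^{-(k-2)}\log^{6k}n$. This gives the optimal range of $p$ for every $d\ge3$.

## 1. Introduction

A *loose cycle* in a $k$-uniform hypergraph ($k$-graph) is a cyclic sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. We call a $k$-graph *Hamiltonian* if it has a loose cycle through all its vertices. The minimum $d$-degree $\delta_d(H)$ is the least number of edges containing a set of $d$ vertices.

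Let $\mu_d(k)$ be the least $\mu\in[0,1]$ such that, for every $\gamma>0$ and all large $n$ divisible by $k-1$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\mu+\gamma)\binom{n-d}{k-d}$ is Hamiltonian. Its value is unknown in general. The random $k$-graph $\mathrm H_k(n,p)$ contains each $k$-subset of $[n]$ independently with probability $p$.

**Theorem 1** (Alvarado, Kohayakawa, Lang, Mota and Stagni [1]). *For every $1\le d<k$ and $\gamma>0$ there is $K>0$ such that the following holds. If $p\ge\max\{n^{-(k-1)/2+\gamma},Kn^{-(k-d)}\log n\}$ and $k-1$ divides $n$, then with high probability every spanning subgraph $G'$ of $G\sim \mathrm H_k(n,p)$ with*
$$\delta_d(G')\ge(\mu_d(k)+\gamma)\,p\binom{n-d}{k-d}\tag{1}$$
*is Hamiltonian.*

### Previous work

The case $k=2$ is due to Lee and Sudakov [13]. They proved that for every $\varepsilon>0$ there is $K$ such that, for $p\ge K\log n/n$, with high probability every spanning subgraph of $\mathrm H_2(n,p)$ with minimum degree at least $(1/2+\varepsilon)np$ is Hamiltonian. (Recall that $\mu_1(2)=1/2$.) For $k=3$, Petrova and Trujić [15] showed that $p\ge K\max\{n^{-3/2},n^{d-3}\}\log n$ suffices.

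To my knowledge, [1] contains the only previous proof for general $k$. It extends the method of Ferber and Kwan [7] for perfect matchings. It uses sparse hypergraph regularity, a KŁR-type embedding theorem based on [6], Montgomery's absorbing templates, a contraction argument and algebraic graphs of high girth. It runs the absorbing method twice, once in the sparse setting and once in the dense setting. Its range of $p$ is optimal for $d>(k+1)/2$.

### What is new

We give a much shorter proof of a stronger statement.

**Theorem 2.** *Let $k\ge3$, $1\le d<k$ and $\gamma>0$. If $p\ge n^{-(k-2)}\log^{6k}n$ and $k-1$ divides $n$, then with high probability every spanning subgraph $G'$ of $G\sim\mathrm H_k(n,p)$ satisfying (1) is Hamiltonian.*

For $k\ge3$ we have $(k-1)/2\le k-2$, so Theorem 2 implies Theorem 1. For $k=2$ we quote [13], exactly as [1] does.

If $d\ge3$, the conclusion in fact holds for all $p>0$. Indeed, below our bound a fixed $d$-set has expected degree $o(1)$, so with high probability no subgraph satisfies (1). This settles, for $d\ge3$, the question about the range of $p$ raised in [1]. For $d=2$ our bound is within a polylogarithmic factor of the point where (1) becomes vacuous. We do not recover the better bounds of [15] for $k=3$.

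Here is the idea. A non-Hamiltonian $G'$ lies in one of $\exp(n^2\operatorname{polylog}n)$ fixed $k$-graphs $C$, called containers. A very sparse random subgraph of $C$ is likely to be non-Hamiltonian, *even after we add any prescribed $n$ edges of $G'$*. A union bound shows that $C$ satisfies the dense degree condition at almost all $d$-sets. We cover the few exceptional vertices of $C$ by a matching of $G'$. This matching, together with a random subgraph of $C$, is then likely to be Hamiltonian, which is a contradiction.

None of the machinery listed above is needed, except for one standard absorbing argument in a dense hypergraph. The random hypergraph enters through two applications of Chernoff's inequality, and the only structure we build in $G'$ is a greedy matching. Every lemma is proved in full.

### Sources of ideas

Lemma 3 is a variant of the hard-core container lemma of Campos and Samotij [4]; see also [3]. Lemma 6 is the spread lemma of Frankston, Kahn, Narayanan and Park [8], which builds on [2]. We prove it by the argument of Park and Pham [14]. The very recent preprint [5] also links containers with the Park–Pham theorem. I have seen only excerpts of it, use nothing from it, and claim no priority for that pairing.

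Obtaining spread Hamilton cycles from random clusters follows [9, 10]. Lemma 5 is a local version of the Hamilton-connectedness theorem of [1], in the spirit of Lang's property graphs [11, 12]. Its proof uses the absorbing method [16], with absorbers made from small Hamiltonian subgraphs as in [1].

## 2. Conventions

From now on $k\ge3$, $r=k-1$ and $\mu=\mu_d(k)$. Logarithms are natural unless indicated. We identify a $k$-graph with its edge set and write $U+x$ for $U\cup\{x\}$. For a finite set $C$, the random subset $C_q$ contains each element independently with probability $q$.

A *path* is a sequence $v_0\dots v_{jr}$ of distinct vertices, with $j\ge1$, in which each block $v_{ir}\dots v_{(i+1)r}$ is an edge. Its *ends* are $v_0$ and $v_{jr}$, and its order is $1$ modulo $r$. A *cycle* is defined in the same way, except that $v_{jr}=v_0$ and $j\ge3$. A set is *cyclic* in $H$ if it is the vertex set of a cycle of $H$. We write $\varphi_t(H,x)$ for the proportion of non-cyclic sets among the $t$-subsets of $V(H)$ that contain $x$.

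We use Chernoff's inequality in two forms. A sum of independent $[0,1]$-valued variables with mean at most $M$ reaches $(1+\eta)M$ with probability at most $\exp(-\eta^2M/3)$, for $0<\eta\le1$. A binomial variable with mean $M$ is below $2M/3$ with probability at most $\exp(-M/18)$. We also use the following standard bound.

**Sampling inequality.** Let $J$ be a family of $j$-subsets of a set $W$, and let $A$ be a uniformly random $s$-subset of $W$, where $s\ge j$. The densities of $J$ in $A$ and in $W$ differ by more than $\eta$ with probability at most $2\exp(-\eta^2s/(2j^2))$.

This follows from Azuma's inequality by exposing $A$ one element at a time, since exchanging an element changes the density by at most $j/s$.

## 3. Containers

**Lemma 3.** *Let $\mathcal F$ be a family of subsets of a finite set $\Omega$, closed under taking subsets. Let $0<q\le1/2$ and $L\ge\max\{1,q|\Omega|\}$. There is a map $S\mapsto C(S)$ on the subsets of $\Omega$ with the following property. Every $I\in\mathcal F$ has a subset $S$ such that $|S|\le8L^2$, $I\subseteq C(S)$, and*
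$$\mathbb P\big(C(S)_q\cup T\in\mathcal F\big)\ge\tfrac12\qquad\text{for every }T\subseteq I\text{ with }|T|\le L.\tag{2}$$

*Proof.* Let $X=\Omega_q$ and $\varepsilon=1/(4L)$. Define
$$f(S)=\mathbb P(X\cup S\in\mathcal F),\qquad C(S)=\{e\in\Omega: f(S+e)\ge(1-\varepsilon)f(S)\}.$$
Given $I$, choose $S\subseteq I$ minimising $f(S)/(1-\varepsilon)^{|S|}$. Comparing $S$ with $\emptyset$ gives
$$\exp(-\varepsilon|S|)\ge f(S)\ge\mathbb P(X=\emptyset)\ge\exp(-2L),$$
so $|S|\le8L^2$. Comparing $S$ with $S\cup T$ gives
$$f(S\cup T)\ge(1-\varepsilon|T|)f(S)\qquad\text{for every }T\subseteq I.\tag{3}$$
In particular $I\subseteq C(S)$.

Let $Y$ have the law of $X$ conditioned on $X\cup S\in\mathcal F$. Reveal the elements of $\Omega$ one at a time. The conditioning event is preserved by deleting elements, so given any history, the next element lies in $Y$ with probability at most $q$. We can therefore couple $X$ and $Y$ so that $Y\subseteq X$.

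Each $e\in C(S)$ satisfies $\mathbb P(e\in Y)=qf(S+e)/f(S)\ge(1-\varepsilon)q$, and hence $\mathbb P(e\in X\setminus Y)\le\varepsilon q$. So $X\cap C(S)\subseteq Y$ with probability at least $1-\varepsilon q|\Omega|\ge3/4$. If $T\subseteq I$ and $|T|\le L$, then by (3) we have $Y\cup T\in\mathcal F$ with probability at least $f(S\cup T)/f(S)\ge3/4$. When both events occur, $(X\cap C(S))\cup T\in\mathcal F$. ∎

## 4. Proof of Theorem 2

Fix $k,d,\gamma$, and let $n$ be a large multiple of $r$. Put
$$m=\Big\lfloor \frac n{\log^2n}\Big\rfloor,\qquad q=\frac{\log^{2k}n}{n^{r}},\qquad \Delta=\binom{n-d}{k-d}.$$
In a $k$-graph $C$ on $[n]$, call a $d$-set *low* if its degree is less than $(\mu+\gamma/2)\Delta$. Call a vertex *bad* if it lies in at least $n^{d-1}/\log n$ low sets, and *good* otherwise. The following statement about dense hypergraphs is proved in Section 6.

**Proposition 4.** *Suppose that $C$ has at most $n^d/\log^4n$ low sets. Let $T$ consist of $m$ disjoint $k$-subsets of $[n]$ which cover all bad vertices, each containing at most one of them. Then $C_q\cup T$ is Hamiltonian with probability at least $2/3$.*

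*Proof of Theorem 2.* Apply Lemma 3 with $\Omega=\binom{[n]}k$, with $\mathcal F$ the family of non-Hamiltonian $k$-graphs on $[n]$, and with $L=n\log^{2k}n$. Call the $k$-graphs $C(S)$ with $|S|\le8L^2$ *containers*. They do not depend on $G$, and there are $\exp(O(n^2\log^{4k+1}n))$ of them. We claim that with high probability:

* **(a)** every pair of vertices lies in at most $2pn^{k-2}$ edges of $G$;
* **(b)** every container $C$ with more than $n^d/\log^4n$ low sets satisfies $\delta_d(G\cap C)<(\mu+\gamma)p\Delta$.

Property (a) follows from Chernoff's inequality, as $pn^{k-2}\ge\log^{6k}n$. For (b), fix such a container, and let $b$ be its number of low sets. The sum of their degrees in $G\cap C$ is a sum of independent variables in $[0,2^k]$, one for each edge of $C$. Its mean is at most $(\mu+\gamma/2)p\Delta b$. So it reaches $(\mu+\gamma)p\Delta b$ with probability at most
$$\exp(-c_1p\Delta b)\le\exp(-c_2n^2\log^{6k-4}n),$$
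where $c_1,c_2>0$ are constants. Since $6k-4>4k+1$, a union bound gives (b).

Assume (a) and (b), and suppose that some $G'\subseteq G$ satisfies (1) but is not Hamiltonian. Let $C\supseteq G'$ be the container that Lemma 3 provides for $I=G'$. By (b), $C$ has at most $n^d/\log^4n$ low sets, and therefore at most $dn/\log^3n\le m$ bad vertices. Choose an $m$-set $B$ containing them.

For each $x\in B$ in turn, choose an edge of $G'$ through $x$ that avoids $B\setminus\{x\}$ and all edges chosen earlier. This is possible: averaging (1) shows that $x$ lies in at least $\gamma p\binom{n-1}{k-1}$ edges of $G'$, while by (a) at most $km\cdot2pn^{k-2}=o(pn^{k-1})$ of them are excluded.

We obtain a matching $T\subseteq G'$ as in Proposition 4, so $C_q\cup T$ is Hamiltonian with probability at least $2/3$. Since $|T|=m\le L$, this contradicts (2). ∎

## 5. Spanning paths in dense hypergraphs

The definition of $\mu$ supplies cycles, whereas we shall need paths with prescribed ends. In this section $n$ denotes the order of $H$.

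**Lemma 5.** *For every $\lambda\in(0,1)$ and $t_0$ there are $t_1$ and $n_0$ such that the following holds. Let $H$ be a $k$-graph on $n\ge n_0$ vertices, with $n\equiv1\pmod r$. Suppose that $\varphi_t(H,x)\le\lambda^t$ for every vertex $x$ and every multiple $t$ of $r$ in $[t_0,t_1]$. Then any two distinct vertices $u,v$ are the ends of a spanning path.*

*Proof.* Let $V=V(H)$. Fix a multiple $t\ge\max\{t_0,3r\}$ of $r$ with $k\lambda^t\le1/5$, and put
$$h=r(t-1)+k^2,\qquad\rho=\frac1{4h^k},\qquad\beta=\frac{\rho^{3k}}3.$$
Choose $\alpha>0$ so small that $\zeta=(k+2)h\alpha$ satisfies $h\zeta\le\beta/2$ and $1-\zeta>\sqrt\lambda$. Put $\alpha'=\alpha\beta/(8h)$. Finally, choose a multiple $t_1\ge rt$ of $r$ with $\lambda^{t_1/2}+k/t_1\le\alpha'\beta/8$.

A *random tuple* means a uniformly random element of $V^h$. With probability $1-o(1)$, its entries are distinct and avoid any given bounded set.

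**Step 1: connectors.** A *connector* for distinct vertices $x,y$ is an $h$-tuple of distinct vertices, other than $x,y$, that contains all inner vertices of some path from $x$ to $y$. We claim that a random tuple is a connector for $x,y$ with probability at least $\beta$.

Split its first $2t-3$ entries into a vertex $w$ and two $(t-2)$-sets $U,U'$. With probability at least $1-2\lambda^t-o(1)$, both $U+w+x$ and $U'+w+y$ are cyclic. Any two vertices of a cycle are the ends of a path inside it: take a shortest run of consecutive edges containing both, and reorder the vertices of its first and last edges. So there are paths from $x$ to $w$ and from $w$ to $y$ that share only $w$. This proves the claim.

**Step 2: splicing a cycle into an edge.** A *flag* is an ordered edge $z=(z_1,\dots,z_k)$. A set $U$ disjoint from $z$ *fits* $z$ if some path from $z_1$ to $z_k$ has vertex set $U\cup\{z_1,\dots,z_k\}$. Flags $y,z$ are *compatible* if $(y_1,\dots,y_r,z_k)$ and $(z_1,\dots,z_r,y_k)$ are also flags.

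Suppose that $y$ is an edge of a cycle on $U$, listed in the order of the cycle. If $z$ is compatible with $y$ and disjoint from $U$, then $U$ fits $z$, as the following path shows:
$$z_1\dots z_r\ \underbrace{y_k\ \dots\ y_1\dots y_r}_{\text{once round the cycle}}\ z_k .$$

Call a flag *poor* if it is compatible with fewer than $\rho^3n^k$ flags. Then there are at most $\rho n^k$ poor flags. To see this, view the poor flags as a bipartite graph between $V^r$ and $V$, of density $\sigma$. By two applications of Cauchy–Schwarz, it has at least $\sigma^4n^{2k}$ labelled, possibly degenerate, $4$-cycles. Each is an ordered pair of compatible poor flags. Hence $\sigma^4n^{2k}\le\sigma n^k\cdot\rho^3n^k$, so $\sigma\le\rho$.

**Step 3: absorbers.** Let $x_1,\dots,x_r$ be distinct vertices. An *absorber* for them is an $h$-tuple of distinct other vertices, read as $(t-1)$-sets $U_1,\dots,U_r$ followed by flags $z^0,\dots,z^r$, such that

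* $U=U_1\cup\dots\cup U_r$ fits $z^0$, and
* $U_i+x_i$ fits $z^i$ for $i=1,\dots,r$.

A path that traverses all $k$ flags and avoids $U\cup\{x_1,\dots,x_r\}$ can thus take in either $U$ or $U\cup\{x_1,\dots,x_r\}$, without changing its ends.

We claim that a random tuple is an absorber for $x_1,\dots,x_r$ with probability at least $\beta$. Expose $U_1,\dots,U_r$ first. Use the hypothesis for the size $t$, and, averaged over $x$, for the size $r(t-1)$. It shows that the $k$ sets $U$ and $U_i+x_i$ are all cyclic with probability at least $4/5-o(1)$. The probability that $U$ contains a poor flag is at most $h^k\rho=1/4$.

So with probability at least $1/2$ we have these $k$ cycles, and $U$ contains no poor flag. Each of the cycles has an edge inside $U$, since a vertex lies in at most two of its edges. The remaining blocks $z^0,\dots,z^r$ are flags compatible with these respective edges with probability at least $\rho^{3k}$. By Step 2, we get an absorber with probability at least $\rho^{3k}/2-o(1)\ge\beta$.

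**Step 4: reserving absorbers and connectors.** Mark $u$ and $v$ as *used*. At most $\zeta n$ vertices will be used in this step. So a random tuple always meets the used vertices with probability at most $h\zeta\le\beta/2$.

Draw $\lfloor\alpha n\rfloor$ random tuples in turn. Keep a tuple, and mark its vertices as used, if it is an absorber for some $r$-tuple and avoids the used vertices. For fixed $x_1,\dots,x_r$, each draw yields a kept absorber for them with conditional probability at least $\beta/2$. By Chernoff's inequality and a union bound, we can fix an outcome in which every $r$-tuple of distinct vertices has at least $\alpha\beta n/4$ kept absorbers.

Next, build a path $P$ that starts at $u$ and traverses every flag of every kept absorber. To reach the next flag, take a connector avoiding the used vertices, and mark the vertices of the connecting path as used. At most $k\alpha n$ connectors are needed.

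Finally, repeat the random selection with $\lfloor\alpha'n\rfloor$ draws, keeping connectors instead of absorbers. This gives a *reservoir* of at most $\alpha'n$ disjoint tuples, containing at least $\alpha'\beta n/4$ connectors for every pair. In total we have used at most $2+h\alpha n+kh\alpha n+h\alpha'n\le\zeta n$ vertices.

**Step 5: covering and absorbing.** Let $V'$ be the set of unused vertices. The proportion of non-cyclic $t_1$-sets is at most $\lambda^{t_1}$ in $V$. In $V'$ it is therefore at most $(1+o(1))(\lambda/(1-\zeta))^{t_1}\le\lambda^{t_1/2}$.

By averaging, $V'$ has a partition into $t_1$-sets and a remainder of size less than $t_1$, such that the non-cyclic $t_1$-sets cover at most $\lambda^{t_1/2}n$ vertices. Each cyclic part contains a path that misses only $k-2$ of its vertices. We obtain at most $n/t_1$ disjoint paths that cover all but at most $(\lambda^{t_1/2}+k/t_1)n\le\alpha'\beta n/8$ vertices of $V'$.

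Join $P$, these paths and $v$ into one path from $u$ to $v$. This takes at most $n/t_1+1\le\alpha'\beta n/4$ connections, so we can use a different connector from the reservoir each time.

Let $W$ be the set of vertices lying neither on this path nor in a kept absorber. Then $|W|\le\alpha'\beta n/8+h\alpha'n\le\alpha\beta n/4$. Also $r$ divides $|W|$, because $n$ and the order of the path are both $1$ modulo $r$, and each absorber has $r(t-1)$ vertices off the path. Split $W$ into $r$-tuples and greedily assign them distinct kept absorbers. Let each absorber take in its set $U$, together with its assigned $r$-tuple if it has one. The result is a spanning path from $u$ to $v$. ∎

## 6. Proof of Proposition 4

We use the spread lemma [8] in the following form. Its short proof is given in the appendix.

**Lemma 6.** *Let $(A_i)$ be a finite family of subsets of a finite set $\Omega$, each of size at most $n$, with repetitions allowed. Let $\kappa>0$, and let $w_i\ge0$ be weights such that*
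$$\sum_{i:\,E\subseteq A_i}w_i\le\kappa^{|E|}\qquad\text{for every }E\subseteq\Omega.\tag{4}$$
*If $20\kappa\log_2(2n)\le q\le1$, then $\Omega_q$ contains some $A_i$ with probability at least $\sum_iw_i-1/4$.*

Let $C$ and $T=\{e_1,\dots,e_m\}$ be as in Proposition 4.

**Step 1: small sets are cyclic.** Put $c=\gamma^2/(128k^2)$ and $\lambda=\exp(-c/2)$. We claim that there is $t_0=t_0(k,d,\gamma)$ such that, for every fixed multiple $t\ge t_0$ of $r$,
$$\varphi_t(C,x)\le\lambda^t/4+o(1)\qquad\text{uniformly over good vertices }x.\tag{5}$$

Let $U$ be a uniformly random $t$-set containing $x$. There are $o(n^d)$ low sets, and $o(n^{d-1})$ of them contain $x$. So $U$ contains a low set with probability $o(1)$.

Now fix a $d$-set $D$ that is not low, and condition on $D\subseteq U$. Then $U\setminus(D+x)$ is a uniformly random subset of $[n]\setminus(D+x)$, of a fixed size that is at least $t-k$. The $(k-d)$-sets completing $D$ to an edge of $C$ have density at least $\mu+\gamma/2-o(1)$ in $[n]\setminus(D+x)$. Apply the sampling inequality with $\eta=\gamma/8$. Except with probability at most $2\exp(-c(t-k))$, the degree of $D$ in $C[U]$ is at least
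$$(\mu+\gamma/3)\binom{t-d-1}{k-d}\ge(\mu+\gamma/4)\binom{t-d}{k-d},$$
provided $t_0$ is large. If this holds for all $d$-sets $D\subseteq U$, then $U$ is cyclic by the definition of $\mu$. Hence $\varphi_t(C,x)\le2\binom td\exp(-c(t-k))+o(1)$, which gives (5) for large $t_0$.

Take $t_1$ from Lemma 5 for these $\lambda$ and $t_0$.

**Step 2: a random partition.** Choose two distinct good vertices $a_i,b_i$ in each $e_i$, which is possible as $k\ge3$. Let $W$ be the set of the $n-km=(1-o(1))n$ vertices not covered by $T$. All of them are good.

Write $n/r=\ell_1+\dots+\ell_m$ with integers $\ell_i$ as equal as possible. Partition $W$ uniformly at random into sets $V_1,\dots,V_m$ with $|V_i|=r\ell_i-k$. Then $|V_i|=(1+o(1))\log^2n$ and $|V_i|\le n/m$. Put $V_i^+=V_i\cup\{b_i,a_{i+1}\}$, with indices modulo $m$, so that $|V_i^+|=r(\ell_i-1)+1$.

Fix a good vertex $x$ and a multiple $t\in[t_0,t_1]$ of $r$. Let $J$ be the family of $(t-1)$-sets $Y\subseteq W$ for which $Y+x$ is not a cyclic $t$-set. By (5), $J$ has density at most $\lambda^t/4+o(1)$ in $W$. By the sampling inequality, its density in a given $V_i$ is at most $3\lambda^t/4+o(1)$, except with probability $o(n^{-2})$. So with probability $1-o(1)$ this holds for all $x,t,i$ at once. Call such a partition *successful*.

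If $x\in V_i^+$, then $V_i$ and $V_i^+\setminus\{x\}$ differ in at most three vertices. A successful partition therefore has $\varphi_t(C[V_i^+],x)\le\lambda^t$ for all $i$, all $x\in V_i^+$ and all these $t$. By Lemma 5, each $C[V_i^+]$ has a spanning path $P_i$ from $b_i$ to $a_{i+1}$.

For each successful partition, fix such paths and let $Q\subseteq C$ be the union of their edge sets. Then $Q\cup T$ is the Hamilton cycle $e_1P_1e_2P_2\dots e_mP_m$. Give $Q$ the probability of its partition as its weight. The total weight is $1-o(1)$.

**Step 3: the weights satisfy (4).** Put $\theta=3/m$. Any $s$ given vertices of $W$ land in prescribed parts with probability at most
$$\frac{(n/m)^s}{|W|(|W|-1)\cdots(|W|-s+1)}\le\Big(\frac{\mathrm e\,n}{m|W|}\Big)^s\le\theta^s.$$

Fix an edge set $E$ that is contained in at least one $Q$. Its components are paths, and a component with $j$ edges has $rj+1$ vertices. Whenever $E\subseteq Q$, each component lies within a single $V_i^+$. Sum the bound above over all assignments of components to parts. This bounds the total weight of the sets $Q\supseteq E$ by a product with one factor for each component. For a component with $j$ edges, the factor depends on how many of the vertices $a_1,b_1,\dots,a_m,b_m$ it contains.

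* If it contains none, there are $m$ choices of part, and the factor is $m\theta^{rj+1}=3\theta^{rj}$.
* If it contains one, its part is forced, and the factor is $\theta^{rj}$.
* If it contains two, its part is forced and it is a whole path $P_i$. Then $j=\ell_i-1\ge\log n$, and the factor is $\theta^{rj-1}\le n\theta^{rj}\le3^j\theta^{rj}$.

Thus (4) holds with $\kappa=3\theta^r=O(n^{-r}\log^{2k-2}n)$, and $20\kappa\log_2(2n)\le q$ for large $n$. By Lemma 6, $C_q$ contains some $Q$ with probability at least $3/4-o(1)\ge2/3$. In that case $C_q\cup T$ is Hamiltonian. ∎

This completes the proofs of Theorems 2 and 1.

## Appendix: proof of the spread lemma

Let $\pi=20\kappa$. We prove the following by induction on $j$. If (4) holds and every $|A_i|<2^j$, then the union of $j$ independent copies of $\Omega_\pi$ contains some $A_i$ with probability at least $\sum_iw_i-\sum_{l=1}^j5^{-l}$. Taking $j=\lfloor\log_2(2n)\rfloor$ gives Lemma 6, since $j\pi\le q$.

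For $j=0$ all the sets are empty, and the claim holds because $\sum_iw_i\le1$ by (4).

For $j\ge1$, expose the first copy $Y$. For each $i$, let $B_i$ be a smallest subset of $A_i$ such that $Y\cup B_i$ contains a member of the family. For each set $Z$ that contains a member, fix in advance one such member $A(Z)$. If $Z=Y\cup B_i$, then $A(Z)\setminus Y\subseteq B_i$, so minimality forces $B_i=A(Z)\setminus Y$. In particular $B_i\subseteq A(Z)$ and $Y=Z\setminus B_i$.

By (4), the expected total weight of the indices with $|B_i|\ge2^{j-1}$ is therefore at most
$$\sum_Z\ \sum_{\substack{B\subseteq A(Z)\\|B|\ge2^{j-1}}}\mathbb P(Y=Z\setminus B)\,\kappa^{|B|}\ \le\ \sum_Z\mathbb P(Y=Z)\cdot2^{2^j}\,20^{-2^{j-1}}\ \le\ 5^{-j}.$$
Here we used $\mathbb P(Y=Z\setminus B)\le\pi^{-|B|}\,\mathbb P(Y=Z)$.

The remaining sets $B_i$, with the weights $w_i$, satisfy (4) because $B_i\subseteq A_i$. If the other $j-1$ copies together contain one of them, then all $j$ copies together contain a member of the original family. Apply the induction hypothesis to these sets and average over $Y$. ∎

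## References

1. J. D. Alvarado, Y. Kohayakawa, R. Lang, G. O. Mota and H. Stagni, *Resilience for loose Hamilton cycles*, arXiv:2309.14197.
2. R. Alweiss, S. Lovett, K. Wu and J. Zhang, *Improved bounds for the sunflower lemma*, Ann. of Math. 194 (2021).
3. L. Aragão, M. Campos, G. Dahia, R. Filipe and J. P. Marciano, *An exponential upper bound for induced Ramsey numbers*, preprint (2025).
4. M. Campos and W. Samotij, *Towards an optimal hypergraph container lemma*, arXiv:2408.06617.
5. *Containers meets Park–Pham*, arXiv:2612.07914.
6. D. Conlon, W. T. Gowers, W. Samotij and M. Schacht, *On the KŁR conjecture in random graphs*, Israel J. Math. 203 (2014).
7. A. Ferber and M. Kwan, *Dirac-type theorems in random hypergraphs*, J. Combin. Theory Ser. B 155 (2022).
8. K. Frankston, J. Kahn, B. Narayanan and J. Park, *Thresholds versus fractional expectation-thresholds*, Ann. of Math. 194 (2021).
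9. F. Joos, R. Lang and N. Sanhueza-Matamala, *Robust Hamiltonicity*, preprint (2023).
10. T. Kelly, A. Müyesser and A. Pokrovskiy, *Optimal spread for spanning subgraphs of Dirac hypergraphs*, J. Combin. Theory Ser. B 169 (2024).
11. R. Lang, *Tiling dense hypergraphs*, arXiv:2308.12281.
12. R. Lang and N. Sanhueza-Matamala, *Loose Hamiltonicity*, arXiv:2512.08837.
13. C. Lee and B. Sudakov, *Dirac's theorem for random graphs*, Random Structures Algorithms 41 (2012).
14. J. Park and H. T. Pham, *A proof of the Kahn–Kalai conjecture*, J. Amer. Math. Soc. 37 (2024).
15. K. Petrova and M. Trujić, *Transference for loose Hamilton cycles in random 3-uniform hypergraphs*, arXiv:2205.11421.
16. V. Rödl, A. Ruciński and E. Szemerédi, *A Dirac-type theorem for 3-uniform hypergraphs*, Combin. Probab. Comput. 15 (2006).
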